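# Hausdorff measures of Galton–Watson boundaries: arbitrary gauges and the exact range of Hawkes's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a supercritical Galton–Watson tree with finite mean, we show that every Hausdorff measure on the boundary is a deterministic multiple, possibly zero or infinite, of the branching measure. We compute this multiple for Hawkes's gauge for every offspring law, which gives a necessary and sufficient condition for that gauge to be exact. We also settle two questions left open by Watanabe, classify all gauges for wide classes of offspring laws, and show that exact gauges can exist without the Kesten–Stigum condition.

## 1. Introduction

### Setting

Let $T$ be a Galton–Watson tree with a non-constant offspring variable $N$, generating function $f$ and mean $m>1$. We assume $m<\infty$, except in Theorem D(ii). Let $Z_n$ be the size of generation $n$ and $T_u$ the subtree at $u$. The boundary $\partial T$ has the metric $e^{-|\xi\wedge\xi'|}$. Write $\xi|n$ for the $n$th vertex of a ray $\xi$, and $B_u\subset\partial T$ for the ball of rays through $u$.

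By the Seneta–Heyde theorem [AN, He], there are constants $b_n$ with $b_{n+1}/b_n\to m$ such that $Z_n/b_n\to W<\infty$ a.s., and $W>0$ a.s. on survival. Under the Kesten–Stigum condition
$$E[N\log^+N]<\infty \tag{KS}$$
we take $b_n=m^n$, and then $EW=1$. Otherwise $EW=\infty$. The *branching measure* is given by $M(B_u)=m^{-|u|}W_u$, where $W_u=W(T_u)$. Put
$$G(t)=P(W>t),\qquad F=-\log G,\qquad K(t)=E(N-t)_+ .$$
Since $mW=\sum_{i\le N}W_i$ and $P(N>m)>0$, the variable $W$ is unbounded, so $G>0$. We write $K\in\mathcal D$ if $K>0$ and $\liminf_{t\to\infty} K(2t)/K(t)>0$, and likewise for $G$.

A Hausdorff measure on $\partial T$ depends on its gauge only through $g_n=g(e^{-n})$. By a *gauge* we mean any positive, eventually nonincreasing sequence $g_n\to0$. Changing finitely many terms, we take it nonincreasing. No doubling condition is imposed. Since the metric is an ultrametric,
$$\mathcal H_g(A)=\lim_{n\to\infty}\ \inf\Big\{\sum_i g_{|u_i|}: A\subset\bigcup_i B_{u_i},\ |u_i|\ge n\Big\}.$$
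The gauge is *exact* if $0<\mathcal H_g(\partial T)<\infty$ a.s. on survival. Throughout,
$$h_n=m^ng_n,\qquad D_g(\xi)=\limsup_{n\to\infty}M(B_{\xi|n})/g_n .$$
*Hawkes's gauge* is $g(r)=r^{\log m}F^{-1}(\log\log 1/r)$. Equivalently, $h_n=\inf\{y\ge0:G(y)<1/n\}$.

### Previous results

Hawkes [Ha] conjectured that his gauge is exact when $F$ is regularly varying with positive index. After work of Liu [Li], Watanabe [W] proved this whenever $F$ is comparable to such a function. Duquesne [D] weakened the hypothesis to
$$\sup_{x\ge1}F^{-1}(2x)/F^{-1}(x)<\infty, \tag{1}$$
and obtained $\mathcal H_g=cM$ with an unspecified $c\in(0,\infty)$. Both authors assume (KS).

The strongest results I know for general gauges are Watanabe's. They assume (KS) and $\limsup h_{n+1}/h_n<m$. He proved that an exact Hausdorff measure *absolutely continuous with respect to $M$* exists if and only if $K\notin\mathcal D$. For $K\in\mathcal D$ he gave a zero–infinity test valid outside an exceptional $M$-null set. He left two questions open.

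1. Can an exact gauge exist when $K\in\mathcal D$? Its Hausdorff measure would be singular [W, Remark 1.2].
2. For $h_n=n^b$ with $b$ critical and $EN^{1+1/b}=\infty$, is $\mathcal H_g(\partial T)=0$ [W, Remark 1.4]?

When (KS) fails, Aïdékon [A] proved that $M$ has dimension zero.

### New results

The first theorem removes both (1) and (KS) from Duquesne's theorem and identifies the constant.

**Theorem A.** For Hawkes's gauge, a.s. $\mathcal H_g=cM$ and $D_g=1/c$ $M$-a.e., where
$$c=\sup\{\delta>0: E[We^{F(\delta W)}]<\infty\}\in[0,1]\qquad(\sup\emptyset=0).$$
Thus Hawkes's gauge is exact if and only if $E[We^{F(\delta W)}]<\infty$ for some $\delta>0$.

For example, suppose $P(N>t)\asymp e^{-(\log t)^\gamma}$ with $\gamma>1$. Then (1) fails, and Hawkes's gauge is exact if and only if $\gamma\ge2$ (Section 5).

**Theorem B.** For every gauge there is a deterministic $c_g\in[0,\infty]$ such that a.s. $\mathcal H_g(B_u)=c_gM(B_u)$ for all $u\in T$, with $\infty\cdot0=0$. If $c_g<\infty$, then a.s. $\mathcal H_g=c_gM$ on Borel sets and $D_g=1/c_g$ $M$-a.e.

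In particular, singular exact Hausdorff measures do not exist.

**Theorem C.** Assume (KS). For any gauge put
$$\lambda_g=\inf\Big\{\lambda>0:\sum_n(1+h_n)\,G(\lambda h_n)<\infty\Big\}\in[0,\infty].$$
Then a.s. $D_g=\lambda_g$ $M$-a.e. Consequently $c_g\in\{1/\lambda_g,\infty\}$.

Part (i) of the next theorem answers Question 1.

**Theorem D.**

(i) Under (KS), an exact gauge exists if and only if $K\notin\mathcal D$.

(ii) If $m=\infty$, no gauge is exact. If $m<\infty$ and (KS) fails, no gauge with $g(r)=O(r^\varepsilon)$ for some $\varepsilon>0$ is exact.

(iii) There are offspring laws with finite mean that violate (KS) and have an exact gauge.

The remaining results address the alternative in Theorem C.

**Theorem E.** Assume (KS).

(i) If $\sup_{1\le k\le n\le2k}h_n/h_k<\infty$, then $c_g=1/\lambda_g$.

(ii) The identity $c_g=1/\lambda_g$ holds for *all* gauges if and only if $E[W\mid W>t]=O(t)$ as $t\to\infty$.

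(iii) The condition in (ii) holds whenever $K(t)=O(tP(N>t))$.

For $h_n=n^b$ with $b>0$, the series defining $\lambda_g$ converges if and only if $EW^{1+1/b}<\infty$. By [BD] this is equivalent to $EN^{1+1/b}<\infty$. So $c_g=\infty$ when this moment is finite, and $c_g=0$ otherwise. This answers Question 2.

**Theorem F.** Suppose $E[\min(N,t)^2]=O(t^2P(N>t))$. We do not assume (KS). For every gauge the following are equivalent:

(a) $c_g>0$;

(b) there is a positive sequence with $z_n\le E\min(h_n,Nz_{n+1}/m)$ for all $n$;

(c) with positive probability, $\partial T$ carries a probability measure $\nu$ with $\iint g_{|\xi\wedge\xi'|}^{-1}\,d\nu\,d\nu<\infty$;

(d) $c_g=\infty$.

By Karamata's theorem, Theorems E and F together determine $c_g$ for all gauges whenever $P(N>t)$ is regularly varying. In Section 7 we compute a sharp threshold in a case where Watanabe's exceptional set has infinite measure.

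Two things are not determined here. We do not characterize the laws in Theorem D(iii), and we do not decide the alternative in Theorem C in every case outside Theorems E and F.

Below, $C$ denotes a finite constant that may change from line to line.

## 2. Covers and the proof of Theorem B

We use the standard minimal-cut recursion (cf. [Fa, Li]). For $u\in T$ with $|u|\le L$, define
$$\Gamma_u^L=g_L\ \text{ if }|u|=L,\qquad \Gamma^L_u=\min\Big(g_{|u|},\sum_{v\text{ child of }u}\Gamma_v^L\Big)\ \text{ if }|u|<L. \tag{2}$$
This is the least cost of a set of vertices meeting every path from $u$ to generation $L$. It decreases to a limit $\Gamma_u$ as $L\to\infty$. By compactness, $\Gamma_u$ is the infimal cost of covering $B_u$ by balls rooted at $u$ or its descendants. Hence
$$\mathcal H_g(B_u)=\lim_{n\to\infty}\uparrow\sum_{v\succeq u,\ |v|=n}\Gamma_v . \tag{3}$$
In particular, $\mathcal H_g(B_u)$ is a measurable function of $|u|$ and $T_u$.

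Put $x_n^L=E\sum_{|u|=n}\Gamma_u^L$ and $x_n=\lim_Lx_n^L=E\sum_{|u|=n}\Gamma_u$. By (2), (3) and Jensen's inequality conditional on $N$,
$$x_n\uparrow E\mathcal H_g(\partial T),\qquad x_n\le E\min(h_n,Nx_{n+1}/m)\le h_n. \tag{4}$$
By (2), the $x_n$ are either all zero or all positive. We also note that, for $z>0$,
$$E\min(h,Nz/m)=z\big(1-K(mh/z)/m\big). \tag{5}$$

The next lemma is the ultrametric form of the Rogers–Taylor density theorem [RT].

**Lemma 1.** Let $\nu$ be a finite measure on $\partial T$, let $A$ be Borel and let $0<\lambda<\infty$. If $\limsup_n\nu(B_{\xi|n})/g_n<\lambda$ on $A$, then $\mathcal H_g(A)\ge\nu(A)/\lambda$. If this limsup exceeds $\lambda$ on $A$, then $\mathcal H_g(A)\le\nu(A)/\lambda$.

*Proof.* In the first case, the sets $A_k=\{\xi\in A:\nu(B_{\xi|n})\le\lambda g_n\ \forall n\ge k\}$ increase to $A$. Any cover of $A_k$ by balls of generation at least $k$ costs at least $\nu(A_k)/\lambda$.

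In the second case, fix $k$ and an open set $O\supset A$. Consider the minimal vertices $u$ such that $|u|\ge k$, $B_u\subset O$ and $\nu(B_u)>\lambda g_{|u|}$. Their balls are disjoint, cover $A$, and cost at most $\nu(O)/\lambda$. Conclude by outer regularity. ∎

**Proof of Theorem B.** We use an exponential martingale of the kind introduced by Heyde [He]. Let $\mathcal F_n$ be generated by the tree up to generation $n$. Given $\mathcal F_n$, the variables $\mathcal H_g(B_v)$, $|v|=n$, are i.i.d. with a law depending only on $n$. Write $e^{-a_n}$, with $a_n\in[0,\infty]$, for the common mean of $e^{-\mathcal H_g(B_v)}$. By additivity, for $u\in T$ and $n\ge|u|$,
$$E\big[e^{-\mathcal H_g(B_u)}\mid\mathcal F_n\big]=\exp\big(-a_nZ_{n-|u|}(T_u)\big).$$
Since $\mathcal H_g(B_u)$ is a function of the tree, martingale convergence gives
$$a_nZ_{n-|u|}(T_u)\longrightarrow\mathcal H_g(B_u)\quad\text{a.s. in }[0,\infty]. \tag{6}$$

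Taking $u$ to be the root shows that the deterministic sequence $a_nb_n$ has a limit $c_g\in[0,\infty]$. Since $Z_{n-|u|}(T_u)/b_n\to M(B_u)$, we get $\mathcal H_g(B_u)=c_gM(B_u)$ whenever $W_u>0$. If $W_u=0$, then a.s. $B_u$ is empty.

If $c_g<\infty$, the finite measures $\mathcal H_g$ and $c_gM$ agree on balls, hence on Borel sets. Lemma 1 then gives $M(D_g<\lambda)=0$ for $\lambda<1/c_g$, and $M(D_g>\lambda)=0$ for $\lambda>1/c_g$. ∎

## 3. Proofs of Theorems C and D(i), (ii)

Assume (KS). We use size-biasing [LPP], as in [D, W]. For $1\le k\le|v|$, let $Y_k(v)$ be the sum of $W_w$ over the siblings $w$ of $v|k$. Let $Y$ be a sum of $N^*-1$ independent copies of $W$, where $N^*$ is independent of them and $P(N^*=k)=kP(N=k)/m$.

Conditioning on the first generation and using induction gives, for nonnegative $\Phi$ and $\Theta$,
$$E\sum_{|v|=L}\Phi(Y_1(v),\dots,Y_L(v))\,\Theta(T_v)=m^L\,E\Phi(Y_1,\dots,Y_L)\,E\Theta(T), \tag{7}$$
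where the $Y_k$ on the right are independent copies of $Y$.

Let $Q(dT,d\xi)=P(dT)M(d\xi)$ and $\mu_n=M(B_{\xi|n})$. By (7), the following hold under $Q$.

* The variable $m^n\mu_n$ has the law $tP(W\in dt)$. In particular $0<\mu_n\downarrow0$.
* The variables $Y_k=m^k(\mu_{k-1}-\mu_k)$ are independent copies of $Y$.
* The vector $(Y_1,\dots,Y_n)$ is independent of $(\mu_n,\mu_{n+1})$.

Thus $\mu_n=\sum_{k>n}m^{-k}Y_k$. By Kolmogorov's zero–one law, $D_g$ is $Q$-a.s. a constant $\Lambda\in[0,\infty]$. Since $\mu_n$ is monotone, we also have the crossing identity
$$Q(\mu_{n+1}\le y<\mu_n)=E[W;\ m^ny<W\le m^{n+1}y]. \tag{8}$$

Write $\psi(t)=tG(t)$ and $A_n=\{\mu_{n+1}\le\lambda g_n<\mu_n\}$. By (8) and the monotonicity of $g$,
$$Q(A_n)\le m\,\psi(\lambda h_n),\qquad \{\mu_n>\lambda g_n\}\subset A_n\cup\{\mu_{n+1}>\lambda g_{n+1}\}. \tag{9}$$

**Proof of Theorem C.** *We first show $\Lambda\le\lambda_g$.* Suppose the series converges at $\lambda$. Then $h_n\to\infty$ because $G>0$, and only finitely many $A_n$ occur. By (9), either $\mu_n\le\lambda g_n$ for all large $n$, or $\mu_n>\lambda g_n$ for all large $n$. The second event is null, since
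$$Q(\mu_n>\lambda g_n)=E[W;W>\lambda h_n]\to0.$$
Hence $\Lambda\le\lambda$.

*We now show $\lambda_g\le\Lambda$.* Let $\Lambda<\lambda'<\lambda<\lambda''$. Then $Q(\mu_n>\lambda'g_n)\to0$, so $h_n\to\infty$. Choose $n_0$ with $Q(\mu_k\le\lambda'g_k\ \forall k\ge n_0)\ge1/2$. For $n\ge n_0$ put
$$E_n=\{\mu_k-\mu_n\le\lambda'g_k\text{ for }n_0\le k<n\},\qquad J_n=g_n\int_{\mu_{n+1}}^{\mu_n}\mathbf 1_{\{y>\lambda g_n\}}\frac{dy}{y^2}.$$
Then $Q(E_n)\ge1/2$, $J_n\le1/\lambda$, and $J_n$ is independent of $E_n$.

Suppose $E_n$ occurs and $n_0\le k<n$. Every $y$ contributing to $J_k$ satisfies
$$0\le y-\mu_n\le\lambda'g_k<(\lambda'/\lambda)y .$$
So $y\in[\mu_n,\rho\mu_n]$, where $\rho=\lambda/(\lambda-\lambda')$. Also $g_k/y^2\le1/(\lambda y)$ for such $y$. The intervals of integration have disjoint interiors, so $\sum_{k=n_0}^nJ_k\le(1+\log\rho)/\lambda$ on $E_n$.

Apply this to the largest $n\le L$ for which $E_n$ occurs, and let $L\to\infty$. We obtain
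$$\sum_{n\ge n_0}J_n\mathbf 1_{E_n}\le(1+\log\rho)/\lambda .$$
Taking expectations gives $\sum_nE_QJ_n<\infty$. By (8) and Fubini's theorem,
$$E_QJ_n=h_n\,E\Big(\min\Big(\frac W{\lambda h_n},m\Big)-1\Big)_+\ge\big(\min(\lambda''/\lambda,m)-1\big)\,h_nG(\lambda''h_n).$$
Thus $\lambda_g\le\lambda''$, which proves $\Lambda=\lambda_g$. The assertion about $c_g$ follows from Theorem B. ∎

**Proof of Theorem D(i).** If $K\notin\mathcal D$, an exact gauge exists by [W, Theorem 1.1]. If $K\in\mathcal D$, then $G\in\mathcal D$ by [W, Lemma 2.5(i)]. Convergence of the series in Theorem C then does not depend on $\lambda$. So $\lambda_g\in\{0,\infty\}$, and $c_g\in\{0,\infty\}$. ∎

**Proof of Theorem D(ii).** The derivation of (6) did not use $m<\infty$. Suppose $m=\infty$ and $g$ is exact. Then $a_nZ_n$ has a finite limit a.s., and this limit is positive on survival. The same holds for each first-generation subtree, so $a_nZ_{n+1}=\sum_{i\le N}a_nZ_n(T_i)$ has a finite limit. Thus $Z_{n+1}/Z_n$ has a finite limit on survival. This contradicts the law of large numbers.

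Now let $m<\infty$, and suppose (KS) fails. Conditional on survival, the vertices with an infinite line of descent form a Galton–Watson tree with the same boundary and the same mean. Its offspring law is a binomial thinning of $N$, conditioned to be positive, so it also violates (KS). We may therefore assume $N\ge1$.

By [A, Theorem 1.1], $M$ is then a.s. carried by a set of Hausdorff dimension zero. If $g(r)=O(r^\varepsilon)$, that set is $\mathcal H_g$-null. Theorem B therefore excludes $0<c_g<\infty$. ∎

## 4. When the series determines the measure

Assume (KS), so that $x_n\uparrow c_g$. Put $p(t)=P(Y>mt)$ and $\eta=1-m^{-1/2}$. We first show, as in [W, Lemma 2.6], that
$$\psi(t)\le p(\eta t)/\eta. \tag{10}$$
Under $Q$ we have $\mu_0=\mu_1+Y_1/m$, and $m\mu_1$ has the law of $\mu_0$. Hence $Q(\mu_0>t)\le Q(\mu_0>\sqrt m\,t)+p(\eta t)$, that is,
$$E[W;t<W\le\sqrt m\,t]\le p(\eta t).$$
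Apply this at the points $m^{i/2}t$, $i\ge0$. Since $p$ is nonincreasing, $G(t)\le\sum_{i\ge0}p(\eta t)/(m^{i/2}t)$, which is (10).

The next lemma refines the covering argument of [D, W]. The new point is that the threshold is adapted to $x_n$ and the remaining rays are covered optimally.

**Lemma 2.** Suppose $c_g=\infty$. Let $n_i=\min\{n:x_n\ge2^i\}$ and $I_i=\{n_i,\dots,n_{i+1}-1\}$. Then $h_k\ge2^i$ for $k\ge n_i$, and
$$\sum_{k\in I_i}p(2^{1-i}h_k)\le3 .$$

*Proof.* The first claim follows from (4).

Fix $n\le L$ and $\lambda>0$. Call $u$ *heavy* if $n\le|u|<L$ and $M(B_u)>\lambda g_{|u|}$. The minimal heavy vertices have total cost at most $W/\lambda$. If $|v|=L$ and $v$ has no heavy ancestor, then for $n\le k<L$,
$$m^{-k-1}Y_{k+1}(v)\le M(B_{v|k})\le\lambda g_k .$$
Consequently
$$\sum_{|u|=n}\Gamma_u\le\frac W\lambda+\sum_{|v|=L}\Gamma_v\prod_{k=n}^{L-1}\mathbf 1_{\{Y_{k+1}(v)\le m\lambda h_k\}} .$$
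By (7),
$$x_n\le\frac1\lambda+x_L\exp\Big(-\sum_{k=n}^{L-1}p(\lambda h_k)\Big).$$

If $I_i\ne\emptyset$, take $n=n_i$, $L=n_{i+1}-1$ and $\lambda=2^{1-i}$. Since $x_n\ge2^i$ and $x_L<2^{i+1}$, the sum in the exponent is at most $\log4$. The term $k=L$ adds at most $1$. ∎

By Theorem C, to prove $c_g=1/\lambda_g$ it suffices to show that $c_g=\infty$ implies $\lambda_g=0$. In that case $h_n\to\infty$, so we only need $\sum_n\psi(\lambda h_n)<\infty$ for every $\lambda>0$.

**Proof of Theorem E(i).** Suppose $c_g=\infty$, and put $h(s)=h_{\lfloor s\rfloor}$. The hypothesis gives $b>0$ with $h(Rs)\le CR^bh(s)$ for all $R,s\ge1$. Let $R_i=2^{i/(2b)}$. Since $2^i\le h_{n_i}\le Cn_i^b$ for large $i$, we have $n_i/R_i\to\infty$.

Fix $\lambda>0$. For all large $i$ and all $s\ge1$,
$$2^{1-i}h(R_is)\le C2^{-i/2}h(s)\le\lambda h(s).$$
Lemma 2 and a change of variables give
$$\int_{n_i/R_i}^{n_{i+1}/R_i}p(\lambda h(s))\,ds\le 3/R_i .$$
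These intervals cover a half-line, because their left endpoints tend to infinity and $n_{i+1}/R_{i+1}\le n_{i+1}/R_i$. Thus $\sum_np(\lambda h_n)<\infty$ for every $\lambda>0$. Now apply (10). ∎

**Proof of sufficiency in Theorem E(ii).** Let $\Psi(t)=E(W-t)_+=\int_t^\infty G$. The hypothesis says that $\Psi(t)\le\psi(t)/\alpha$ for $t\ge1$ and some $\alpha>0$. Therefore $t^\alpha\Psi(t)$ is nonincreasing on $[1,\infty)$. For $t\ge1$ and $R\ge2$ it follows that
$$\psi(Rt)\le2\Psi(Rt/2)\le CR^{-\alpha}\psi(t).$$

Suppose $c_g=\infty$ and fix $\lambda>0$. For large $i$ and $k\in I_i$, take $t=2^{1-i}h_k/\eta$ and $R=\lambda\eta2^{i-1}$. By (10) and Lemma 2,
$$\sum_{k\in I_i}\psi(\lambda h_k)=O(2^{-\alpha i}),$$
which is summable in $i$. ∎

**Proof of Theorem E(iii).** The hypothesis gives $E[N;N>r]\le C(1+r)P(N>r)$ for all $r\ge0$. Let $S_z$ be a sum of $z$ independent copies of $N$, and let $s\ge\max(mz,1)$. Condition on the first index at which the partial sum exceeds $s$, and on the preceding partial sum. That sum is at most $s$, the crossing term has conditional mean at most $C(1+s)$, and the later terms have total mean at most $s$. Hence
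$$E[S_z;S_z>s]\le Cs\,P(S_z>s).$$

For $t\ge1$ let $\tau=\inf\{n:Z_n>tm^n\}$. Apply the last bound in each generation, and use $E[W\mid\mathcal F_n]=Z_n/m^n$. This gives
$$\Psi(t)\le E[W;\tau<\infty]\le Ct\,P(\tau<\infty).$$
By the law of large numbers, an average of $z$ independent copies of $W$ exceeds $1/2$ with probability bounded below uniformly in $z\ge1$. Thus $P(\tau<\infty)\le CG(t/2)$, and
$$\Psi(t)\le CtG(t/2)\le 4C\big(\Psi(t/4)-\Psi(t)\big).$$
So $\Psi(4t)\le\theta\Psi(t)$ for some $\theta<1$ and all $t\ge1$. Finally,
$$(1-\theta)\Psi(t)\le\Psi(t)-\Psi(4t)\le3\psi(t). \qquad∎$$

## 5. Hawkes's gauge

**Proof of Theorem A.** Since $W\ge m^{-1}\max_{i\le N}W_i$ and $f'(1)=m$, for all large $x$ we have
$$G(x)\ge1-f(1-G(mx))\ge\sqrt m\,G(mx).$$
Choose $j$ with $m^{j/2}\ge2$. It follows that $h_{n+1}\le mh_n$ and $h_{2n}\le m^jh_n$ for large $n$. Also $h_n\uparrow\infty$. Thus $h_n=O(n^b)$ for some $b>0$, the sequence $g$ is a gauge, and it satisfies the hypothesis on $h$ in Theorem E(i).

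*Suppose (KS) holds.* Then $c_g=1/\lambda_g$. Put $S(x)=\sum_{n:\,h_n<x}h_n$, so that
$$\sum_nh_nG(\lambda h_n)=ES(W/\lambda).$$
If $h_n<x$ then $n<1/G(x)$. Hence $S(x)\le x/G(x)$.

Conversely, for large $x$ let $n$ be the largest integer smaller than $1/G(x)$. Then $h_n\le x\le h_{n+1}$. So $x/C\le h_k\le x$ for $(n+1)/2\le k\le n$, and
$$S(x')\ge x/(CG(x))\quad\text{for every }x'>x .$$
These two bounds give $1/\lambda_g=\sup\{\delta:E[W/G(\delta W)]<\infty\}=c$. For $\lambda<1$ we have $G(\lambda h_n)\ge1/n$ for large $n$, so $c\le1$.

*Suppose (KS) fails.* Then $EW=\infty$, so $c=0$. If $c_g>0$, then $x_0>0$, and (4) and (5) give
$$h_L\ge x_L\ge x_0\exp\Big(\frac1m\sum_{n<L}K(mh_n/x_0)\Big).$$
As $h_n=O(n^b)$, this forces $K(CL^b)=O(L^{-1}\log L)$. Then $\int_1^\infty K(t)\,dt/t<\infty$, which is (KS). Hence $c_g=0$.

In both cases Theorem B completes the proof. ∎

**Example.** Let $P(N>t)\asymp e^{-(\log t)^\gamma}$ with $\gamma>1$. We claim that
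$$F(x)=(\log x+O(1))^\gamma. \tag{11}$$
The law of large numbers gives $G(x)\ge\frac12P(N>2mx)$ for large $x$.

For the upper bound we use [DKW, Proposition 7]. For this law it gives
$$P(S_z-mz>s)\le(z+1)P(N>s/2)$$
whenever $s$ is large and $z(\log s)^\gamma/s^2$ is sufficiently small. Put $t_n=x(1-\frac1{2n})$ and $s_n=m^{n+1}(t_{n+1}-t_n)$. On $\{W>x\}$, consider the first $n\ge1$ with $Z_n>m^nt_n$. For large $x$ we obtain
$$G(x)\le P(N>mx/2)+\sum_{n\ge1}2m^nP(N>s_n/2).$$
For some $\varepsilon\in(0,1/2)$ we have $s_n/2\ge\varepsilon xm^{n/2}$ for all $n$. The right side is therefore $O(P(N>\varepsilon x))$, which proves (11).

By (11), $F^{-1}(y)\asymp\exp(y^{1/\gamma})$, so (1) fails. With $u_n=(\log n)^{1/\gamma}$,
$$h_nG(\lambda h_n)=n^{-1}\exp\big(u_n-\gamma u_n^{\gamma-1}(\log\lambda+O(1))\big)\quad\text{as }n\to\infty,$$
where the bound in $O(1)$ does not depend on $\lambda$. The series converges for some $\lambda$ exactly when $\gamma\ge2$.

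## 6. Necessity in Theorem E(ii)

Assume (KS). We need a lower bound for minimal cuts.

**Lemma 3.** If $n<L\le L'$ and $0<a\le x_L^{L'}$, then
$$x_n^{L'}\ge a\Big(1-m\sum_{k=n}^{L-1}\psi(h_k/a)-E[W;W>h_L/a]\Big).$$

*Proof.* Write $U\succcurlyeq V$ if $E\min(U,t)\ge E\min(V,t)$ for all $t\ge0$. This implies $E\phi(U)\ge E\phi(V)$ for every continuous nondecreasing concave $\phi$. Replacing one coordinate at a time extends this to such functions of several independent variables.

Let $X_k$ have the law of $m^k\Gamma_u^{L'}$ for a vertex of generation $k$, so that $EX_k=x_k^{L'}$. We show by backward induction that $X_k\succcurlyeq x_k^{L'}W$. For $k=L'$ this is Jensen's inequality.

For $k<L'$ we have $X_k=\min(h_k,S)$ in law, where
$$S=m^{-1}\sum_{i\le N}X_{k+1}^{(i)}\succcurlyeq x^{L'}_{k+1}W\ge x^{L'}_kW .$$
For $t\le h_k$ we have $E\min(X_k,t)=E\min(S,t)$. For $t>h_k$ we have $E\min(X_k,t)=x_k^{L'}$. Both are at least $E\min(x_k^{L'}W,t)$, which completes the induction.

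Given $\mathcal F_L$, the recursion (2) expresses $\sum_{|u|=n}\Gamma_u^{L'}$ as a nondecreasing concave function of the independent inputs $\Gamma_v^{L'}$, $|v|=L$. Replacing these inputs by $aM(B_v)$ therefore cannot increase its mean.

Let $R$ be the set of rays with $aM(B_{\xi|k})\le g_k$ for $n\le k<L$. By backward induction, the recursion with the new inputs has value at least $aM(R\cap B_u)$ at each $u$ with $n\le|u|\le L$. Hence $x_n^{L'}\ge aQ(\xi\in R)$. Finally, apply (9) with $\lambda=1/a$. ∎

We next check that $\psi$ is almost decreasing:
$$\psi(s)\le C\psi(t)\qquad(s\ge t\ge1). \tag{12}$$
Choose $k$ with $m^kt\le s<m^{k+1}t$, and put $q=G(m^kt)\le m^{-k}$. Since $W\ge m^{-k}\max_{|v|=k}W_v$ and $\inf_kP(Z_k\ge m^k/2)>0$,
$$G(t)\ge P(Z_k\ge m^k/2)(1-e^{-m^kq/2})\ge m^kq/C .$$
As $\psi(s)\le m^{k+1}tq$, this proves (12).

Now suppose that $E[W\mid W>t]$ is not $O(t)$. For each $R>1$ there are then arbitrarily large $t$ with $\psi(Rt)\ge\psi(t)/2$. Otherwise we would have $\Psi(t)\le R\sum_{i\ge0}\psi(R^it)\le2R\psi(t)$ for all large $t$. Moreover,
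$$\sum_{i\ge0}\psi(m^it)\le\frac m{m-1}E[W;W>t]\to0\qquad(t\to\infty).$$
With $\varepsilon=1/(8m)$, we can therefore choose $1\le t_j\uparrow\infty$, $j\ge1$, such that
$$\psi(4^jt_j)\ge\psi(t_j)/2,\qquad\sum_{i\ge0}\psi(m^it_j)\le\varepsilon,\qquad E[W;W>t_j]\le1/4 .$$

Build $(h_n)$ from consecutive blocks, and let $\ell_j$ be the first index of block $j$. This block begins with $\lfloor\varepsilon/\psi(t_j)\rfloor$ terms equal to $2^jt_j$. It continues with those terms $2^jt_jm^i$, $i\ge1$, that are smaller than $2^{j+1}t_{j+1}$. Then $h_{n+1}\le mh_n$ always, and $h_{n+1}=h_n$ infinitely often. So $g_n=m^{-n}h_n$ is a gauge.

Fix $\lambda\ge1$. When $2^j\ge\lambda$, (12) gives $\psi(\lambda2^jt_j)\ge\psi(t_j)/(2C)$. Each such block contributes at least $\varepsilon/(4C)$ to $\sum_n\psi(\lambda h_n)$. Thus $\lambda_g=\infty$.

On the other hand, Lemma 3 with $a=2^j$ shows that $x^{L'}_{\ell_{j+1}}\ge2^j$ implies
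$$x^{L'}_{\ell_j}\ge2^j(1-2m\varepsilon-1/4)=2^{j-1}.$$
Start the induction at $L'=\ell_J$, where $x^{L'}_{L'}=2^Jt_J$, and let $J\to\infty$. We get $x_{\ell_j}\ge2^{j-1}$ for all $j$. Hence $c_g=\infty$, although $1/\lambda_g=0$. ∎

## 7. Heavy tails

**Proof of Theorem F.** For (a)⇒(b), take $z_n=x_n$ in (4). The implication (d)⇒(a) is trivial.

*(b)⇒(c).* Choose $A\ge2$ with $E[\min(N,t)^2]\le\frac A2t^2P(N>t)$ for all $t\ge1$. Fix $t\ge1$ and put $N'=\min(N,2t)$. Then
$$EN'\ge E\min(N,t)+tP(N>2t),\qquad E[N'^2]\le2At^2P(N>2t).$$
Since $1-e^{-y}\ge y-y^2/2$,
$$At\Big(1-f\Big(1-\frac1{At}\Big)\Big)\ge EN'-\frac{E[N'^2]}{2At}\ge E\min(N,t). \tag{13}$$

Retain each edge between generations $n$ and $n+1$ independently with probability $g_{n+1}/g_n$. Let $r_n$ be the probability, averaged over the tree, that a vertex of generation $n$ is joined to one of its descendants in generation $L$. Then
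$$r_L=1,\qquad r_n=1-f(1-r_{n+1}g_{n+1}/g_n).$$
We claim that $r_n\ge z_n/(Ah_n)$. This holds at $n=L$ because $z_L\le h_L$. If it holds at $n+1$, apply (13) with $t=mh_n/z_{n+1}\ge1$:
$$r_n\ge\frac{E\min(N,t)}{At}=\frac{E\min(Nz_{n+1}/m,h_n)}{Ah_n}\ge\frac{z_n}{Ah_n}.$$
Letting $L\to\infty$, we see that the percolation survives with positive probability.

Lyons's theorem [Ly] states that independent percolation on a locally finite tree survives with positive probability if and only if the boundary carries a probability measure of finite energy for the kernel $1/P(\text{root}\leftrightarrow\xi\wedge\xi')$. Here that kernel is $g_0/g_{|\xi\wedge\xi'|}$, so (c) follows.

*(c)⇒(d).* The kernel is infinite on the diagonal, so $\nu$ has no atoms. For $\nu$-a.e. $\xi$, dominated convergence gives
$$\frac{\nu(B_{\xi|n})}{g_n}\le\int_{B_{\xi|n}}\frac{\nu(d\xi')}{g_{|\xi\wedge\xi'|}}\longrightarrow0 .$$
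By Lemma 1, $\mathcal H_g(\partial T)=\infty$ with positive probability. Theorem B gives $c_g=\infty$. ∎

**Corollary.** Suppose $P(N>t)\sim\kappa\,t^{-1}(\log t)^{-1-\beta}$ with $\kappa,\beta>0$. Let $\gamma=1/(1+\beta)$ and $h_n=\exp(an^\gamma)$ with $a>0$. Put
$$a_c=\Big(1+\frac1\beta\Big)\Big(\frac{\kappa(1+\beta)}m\Big)^{\gamma}.$$
Then $c_g=0$ for $a<a_c$, and $c_g=\infty$ for $a>a_c$.

*Proof.* Theorem F applies, and $K(t)\sim(\kappa/\beta)(\log t)^{-\beta}$. Put $\sigma=\kappa(1+\beta)/(m\beta)$. The number $a_c$ is the value of $a$ for which $\max_{0\le b\le a}b(a-b)^\beta=\sigma$.

If $a>a_c$, choose $b$ with $b(a-b)^\beta>\sigma$. By (5) and the identity $\gamma-1=-\gamma\beta$, the sequence $z_n=\exp(bn^\gamma)$ satisfies (b) for large $n$. Define the earlier terms backwards by equality.

Conversely, a sequence satisfying (b) is nondecreasing and has $z_n\le h_n$. So $b=\liminf n^{-\gamma}\log z_n$ lies in $[0,a]$. For $b'<b$, (5) gives
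$$\log\frac{z_{n+1}}{z_n}\ge(1+o(1))\,\sigma\gamma\,(a-b')^{-\beta}n^{\gamma-1}.$$
Summing and letting $b'\uparrow b$ yields $b(a-b)^\beta\ge\sigma$. Thus $a\ge a_c$. ∎

For $\beta>1$, (KS) holds and $\psi\asymp K$ by [W, Lemma 2.5(ii)]. Since $\sum n^{-\gamma\beta}=\infty$, we have $\lambda_g=\infty$ for every $a$. Lemma 1 then gives $\mathcal H_g(D_g>0)=0$. So for $a>a_c$, Watanabe's exceptional set $\{D_g=0\}$ has infinite measure on survival, while its complement has measure zero. That set cannot be removed from his test.

## 8. Exact gauges without (KS): proof of Theorem D(iii)

Let $\mathcal P$ be the set of laws $\pi$ on $\{2,3,\dots\}$ with finite mean, with the complete metric $\sum_kk|\pi_k-\pi'_k|$. Each set $\{\sum_k\pi_kk\log k\le R\}$ is closed. It has empty interior, as one sees by moving mass $\varepsilon/k$ to a large $k$. So (KS) fails on a residual set. We show that an exact gauge also exists on a residual set. Baire's theorem then finishes the proof.

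In this section we normalize $W$ by $Ee^{-W}=1/2$.

*Step 1: the law of $W$ is weakly continuous on $\mathcal P$.* Suppose $\pi^{(j)}\to\pi$. The means converge, and the generating functions converge uniformly on $[0,1]$. Any subsequential limit on $[0,\infty]$ of the laws of $W$ therefore has a Laplace transform satisfying
$$\varphi(ms)=f(\varphi(s)),\qquad\varphi(1)=1/2 .$$
The only fixed points of $f$ in $[0,1]$ are $0$ and $1$, so $\varphi(0+)=1$.

It remains to recall why such a $\varphi$ is unique. The function $\ell(s)=-s^{-1}\log\varphi(s)$ is monotone, and $\ell(ms)/\ell(s)\to1$ as $s\downarrow0$. Writing $f_n$ for the $n$th iterate of $f$, we get
$$\log\varphi(sm^{-n})\sim s\log\varphi(m^{-n})=s\log f_n^{-1}(1/2).$$
Since $\varphi(s)=E[\varphi(sm^{-n})^{Z_n}]$, it follows that $\varphi(s)=\lim_nE[f_n^{-1}(1/2)^{sZ_n}]$. This depends only on $f$.

*Step 2: dense open sets.* For $j\ge2$, let $O_j$ be the set of laws with the following property. There exist $j\le n\le L$ and numbers $1/j\ge g_n\ge\dots\ge g_L>0$ such that, with probability greater than $1-1/j$,
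$$M\{\xi: M(B_{\xi|k})\ge2g_k\text{ for some }k\in[n,L]\}<\frac1j\quad\text{and}\quad\sum_{|u|=n}\Gamma_u^L<2W. \tag{14}$$

Once the tree up to generation $L$ is fixed, (14) is an open condition on $(M(B_v))_{|v|=L}$, because the first quantity is upper semicontinuous. By Step 1 and the portmanteau theorem, $O_j$ is open.

A non-constant law with finite support has an exact gauge, by Theorem D(i). Rescale it so that $c_g=1$. Then $D_g=1$ $M$-a.e., and $\sum_{|u|=n}\Gamma_u\le W$ by (3). Taking first $n$ and then $L$ large shows that this law lies in $O_j$. Hence $O_j$ is dense.

*Step 3: concatenation.* Let $\pi\in\bigcap_jO_j$. Successively choose segments $(g_k)_{n_i\le k\le L_i}$ witnessing $\pi\in O_{j_i}$, where
$$j_{i+1}>\max(2j_i,\ L_i,\ 1/g_{L_i}).$$
Put $g_k=g_{L_i}$ for $L_i<k<n_{i+1}$, and $g_k=1$ for $k<n_1$. This defines a gauge. By the Borel–Cantelli lemma, a.s. (14) holds for all sufficiently late segments.

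The second inequality in (14), together with (3), gives $\mathcal H_g(\partial T)\le2W$. The first inequality and the Borel–Cantelli lemma for $M$ show that $M$-a.e. ray satisfies $M(B_{\xi|k})<2g_k$ on all late segments. This bound persists in the gaps, since there $g_k$ is constant and $M(B_{\xi|k})$ is nonincreasing. Lemma 1 gives $\mathcal H_g(\partial T)\ge W/2$. Thus $g$ is exact. ∎
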